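\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\QCoh{QCoh}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\fib{fib}
\DeclareMathOperator\map{map}
\newcommand\tr{\mathrm{tr}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\CP{\mathbb{CP}}
\newcommand\E{\mathcal{E}}
\newcommand\M{\mathcal{M}}
\renewcommand\O{\mathcal{O}}
\newcommand\Ell{\mathcal{E}ll}
\newcommand\TMF{\mathrm{TMF}}
\newcommand\B{\mathcal{B}}

\title{\texorpdfstring{$C_2$}{C2}-equivariant TMF from the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

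\begin{document}

\begin{abstract}
We give a short proof of Chua's theorem that, at the prime $2$, the $C_2$ fixed points of $\TMF$ are the sum of two copies of $\TMF$ and the tensor product of $\TMF$ with a four-cell complex. The proof uses circle-equivariant elliptic cohomology and standard facts about non-equivariant $\TMF$. It needs no new spectral sequence computation and no equivariant orientation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equivariant $K$-theory of $C_2$ can be read off from that of the circle $\T$. The representation ring of $\T$ is $\Z[\lambda^{\pm 1}]$, the ring of functions on the multiplicative group. That of $C_2$ is its quotient by the Euler class $1 - \lambda^2$, which cuts out the $2$-torsion points.

In elliptic cohomology, the role of the multiplicative group is played by Lurie's universal oriented elliptic curve $p\colon \E \to \M$ \cite{Lur18}. The equivariant theory of Gepner and Meier \cite{GM23} has fixed points
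\[
  \TMF^{\B\T} = \Gamma(\E; \O_\E), \qquad \TMF^{\B C_2} = \Gamma(\E[2]; \O_{\E[2]}),
\]
and they show that the first is $\TMF \oplus \Sigma\TMF$. The second was determined at the prime $2$ by Chua.

\begin{theorem}[{\cite[Theorem 1.1]{Chu22}}]\label{thm:main}
Let $DL = S^{-8} \cup_\nu e^{-4} \cup_\eta e^{-2} \cup_2 e^{-1}$, as in Figure~\ref{fig:dl}. After $2$-completion, there is an equivalence of $\TMF$-modules
\[
  \TMF^{\B C_2} \simeq \TMF \oplus \TMF \oplus \TMF \otimes DL.
\]
\end{theorem}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \draw (-8,0) to [bend left=30] node [above] {$\nu$} (-4,0);
    \draw (-4,0) to [bend left=40] node [above] {$\eta$} (-2,0);
    \draw (-2,0) to node [above] {$2$} (-1,0);
    \foreach \x in {-8,-4,-2,-1} {
      \fill (\x,0) circle (2.2pt);
      \node [below] at (\x,-0.1) {$\x$};
    }
  \end{tikzpicture}
  \caption{The cells of $DL$}\label{fig:dl}
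\end{figure}

Chua's proof determines the whole descent spectral sequence, with the help of a computer and of synthetic spectra. Lin, Tominaga and Yamashita \cite{LTY25} gave a second proof, within a broader study that also treats integral coefficients, twists and the group $C_3$. They write $\Sigma^2\TMF^{\B C_2}$ as the cofiber of the Euler class of $\lambda^2$, and identify the target of that class with a shift of a spectrum of topological Jacobi forms. Their approach draws on the equivariant sigma orientation \cite{LY24}, on duality for equivariant $\TMF$, and on the cell structures and homotopy groups of topological Jacobi forms \cite{BM25, Tom26}.

We start from the same cofiber sequence, but use none of these further tools. Three of the four cells of $DL$ are already visible in the sphere spectrum. The fourth is an invertible $\TMF$-module, and the new step of this paper is to identify it directly (Proposition~\ref{prop:bottom}). All that we need to know about $\TMF$ is listed as (T1)--(T4) in Section~\ref{sec:background}.

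\subsection{Outline of proof}
Let $M_k$ be the global sections of the spectral line bundle on $\E$ with divisor $\E[2] - ke$, where $e$ is the identity section.
\begin{enumerate}
  \item As in \cite{Chu22}, the unit and the transfer account for two copies of $\TMF$. We show that the complement $K$ is the double desuspension of the cofiber of a map $\TMF \to M_1$.
  \item As in \cite{BM25}, lowering the allowed order of pole at $e$ removes the cells of a Thom spectrum over a projective space. We only need $\CP^1$, which gives $M_1/M_3 \simeq \Sigma^{-2}\TMF \otimes C\eta$.
  \item The divisor of $M_3$ has degree one, so $M_3$ is invertible, and hence is a suspension of $\TMF$. Restriction to $\CP^1$ tells us which one.
  \item This gives $K$ four cells. The one unknown attaching map is forced by the fact that $\E[2]$ is flat over $\M$.
\end{enumerate}

\subsection{Overview}
Section~\ref{sec:equivariant} recalls the background and carries out the first two steps. Section~\ref{sec:bottom} identifies $M_3$, and Section~\ref{sec:ident} completes the proof.

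\subsection{Conventions}
\begin{itemize}
  \item The smash product is written $\otimes$, and $C\eta = S^0 \cup_\eta e^2$. Nothing is completed unless we say so.
  \item $\lambda$ is the standard complex character of $\T$. We write $\lambda^n$ for its tensor powers, $k\lambda$ for its multiples, and $S(V)$ for the unit sphere in $V$.
  \item $E$ is the classical curve underlying $\E$, and $\omega$ is its line bundle of invariant differentials. Sheaves on $\E[n]$ and on $e = \E[1]$ are regarded as sheaves on $\E$ by direct image.
  \item We abbreviate $R = \TMF^{\B C_2}$.
\end{itemize}

\section{Equivariant elliptic cohomology}\label{sec:equivariant}

\subsection{Background}\label{sec:background}
We use the following results on non-equivariant $\TMF$.
\begin{itemize}
  \item[(T1)] The functor $\Gamma\colon \QCoh(\M) \to \Mod_{\TMF}$ is a symmetric monoidal equivalence \cite[Theorem 7.2]{MM15}. Thus a $\TMF$-module has homotopy sheaves, and these detect equivalences. Those of $\TMF$ are $\omega^k$ in degree $2k$ and zero in odd degrees.
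  \item[(T2)] Every invertible $\TMF$-module is a suspension of $\TMF$. This is due to Hopkins; see \cite[Theorem A]{MS16}.
  \item[(T3)] Let $a, c \in \Z$. If $c\Delta^a$ is the modular form of a class in $\pi_{24a}\TMF$, then $24$ divides $ac$ \cite[Proposition 4.6]{Hop02}, \cite{BR21}.
  \item[(T4)] The groups $\pi_3\TMF$ and $\pi_6\TMF$ are generated by $\nu$ and $\nu^2$, and $\pi_5\TMF = 0$. Moreover, $\pi_n\TMF = 0$ for $n \equiv -2 \pmod{288}$ \cite{Bau08, BR21}. In the usual tables, the last statement is the vanishing of $\pi_{94}$ and $\pi_{190}$ at the prime $2$, and of $\pi_{70}$ at the prime $3$.
\end{itemize}

Our equivariant input is the exact symmetric monoidal functor
\[
  \Ell\colon \{\text{finite $\T$-spectra}\}^{\mathrm{op}} \to \QCoh(\E)
\]
of Gepner and Meier \cite{GM23}. It sends the projections $\T_+ \to (\T/C_n)_+ \to S^0$ to the restriction maps $\O_\E \to \O_{\E[n]} \to \O_e$. For a virtual representation $V$, put
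\[
  \O(V) = \Ell(S^{-V}), \qquad M(V) = \Gamma(\E; \O(V)), \qquad M_k = M(\lambda^2 - k\lambda).
\]
Since $S(\lambda^n) = \T/C_n$, there is a cofiber sequence
\begin{equation}\label{eq:ideal}
  \O(-\lambda^n) \to \O_\E \to \O_{\E[n]}.
\end{equation}

The curve $\E$ is flat over $\M$, and multiplication by $n$ on $E$ is finite flat of degree $n^2$ \cite[Theorem 2.3.1]{KM85}. So $\E[n]$ is finite flat over $\M$, with underlying stack $E[n]$. By \eqref{eq:ideal}, the sheaf $\O(-\lambda^n)$ is locally free of rank one, and its $\pi_0$ is the ideal sheaf of $E[n]$. Hence, for $V = a\lambda^2 + b\lambda$, the sheaf $\O(V)$ is locally free of rank one with
\[
  \pi_0\O(V) = \O_E(D), \qquad D = aE[2] + be.
\]
If $D$ has positive degree $d$, then by Riemann--Roch $R^1p_*\O_E(D) = 0$ and $p_*\O_E(D)$ is locally free of rank $d$. In this case $p_*\O(V)$ is locally free of rank $d$, with $\pi_0 = p_*\O_E(D)$. In particular, the constant function $1$ gives an equivalence
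\begin{equation}\label{eq:unit}
  \TMF \xrightarrow{\ \sim\ } M(\lambda).
\end{equation}

\subsection{Splitting off the unit and the transfer}
Twisting \eqref{eq:ideal} by $\lambda^n$ gives the Euler class $a_n\colon \O_\E \to \O(\lambda^n)$. Its cofiber is $\Sigma^2\O_{\E[n]}$, because $C_n$ acts trivially on $\lambda^n$.

Let $q\colon S^\lambda \to S^{\lambda^2}$ be the squaring map. It is a map under $S^0$, and on unit circles it is the projection $\T \to \T/C_2$. So $\Ell(q)\colon \O(-\lambda^2) \to \O(-\lambda)$ is a map over $\O_\E$, which induces the restriction $r\colon \O_{\E[2]} \to \O_e$ on cofibers. Write $\psi$ and $\psi'$ for the twists of $\Ell(q)$ by $\lambda^2$ and by $\lambda^2 + \lambda$. We obtain maps of cofiber sequences
\begin{equation}\label{eq:rows}
  \begin{tikzcd}
    \O_\E \ar[r, "a_1"] \ar[d, equals] & \O(\lambda) \ar[r] \ar[d, "\psi'"] & \Sigma^2\O_e \ar[d, "\tr"] \\
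    \O_\E \ar[r, "a_2"] \ar[d, "\psi"] & \O(\lambda^2) \ar[r] \ar[d, equals] & \Sigma^2\O_{\E[2]} \ar[d, "r"] \\
    \O(\lambda^2 - \lambda) \ar[r, "a_1"] & \O(\lambda^2) \ar[r] & \Sigma^2\O_e.
  \end{tikzcd}
\end{equation}
We take the upper half as the definition of the transfer $\tr$. On global sections, we get maps $1, \tr\colon \TMF \to R$ and $r\colon R \to \TMF$.

There is one more map $R \to \TMF$. Let $P$ be the cofiber of the unit $\TMF \to M(0)$. By \eqref{eq:unit}, the connecting map of the top row induces an equivalence $\Sigma^2\TMF \to \Sigma M(0) \to \Sigma P$; this is the calculation of $\TMF^{\B\T}$ in \cite{GM23}. The connecting map of the middle row therefore gives a composite
\[
  \Sigma^2 R \to \Sigma M(0) \to \Sigma P \simeq \Sigma^2\TMF,
\]
which we call $\Sigma^2 s$. By construction, $s \circ \tr = 1$. Define
\[
  K = \fib\bigl((r, s)\colon R \to \TMF \oplus \TMF\bigr).
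\]

\begin{lemma}\label{lem:split}
The map $\TMF \oplus \TMF \oplus K \to R$ given by $1$, $\tr$ and the inclusion of the fiber is an equivalence modulo $2$.
\end{lemma}

\begin{proof}
The underlying degree of $q$ is $2$, so $\psi' \otimes \O_e$ is multiplication by $2$. The map $\O(\lambda) \to \Sigma^2\O_e$ is surjective on homotopy sheaves, so \eqref{eq:rows} shows that $r \circ \tr = 2$ on homotopy sheaves. Thus $(r, s) \circ (1, \tr)$ acts on homotopy sheaves by a matrix
\[
  \begin{pmatrix} 1 & 2 \\ * & 1 \end{pmatrix},
\]
which is invertible modulo $2$.
\end{proof}

\begin{lemma}\label{lem:cofiber}
The cofiber of $\psi(1)\colon \TMF \to M_1$ is $\Sigma^2 K$.
\end{lemma}

\begin{proof}
The lower half of \eqref{eq:rows} gives a cofiber sequence
\[
  M(0) \xrightarrow{\psi} M_1 \to \Sigma^2\fib(r),
\]
whose connecting map is the restriction of that of the middle row. Dividing the first two terms by the unit, we get a cofiber sequence
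\[
  P \to M_1/\psi(1) \to \Sigma^2\fib(r).
\]
Its connecting map is the restriction of $\Sigma^2 s$ to $\Sigma^2\fib(r)$, whose fiber is $\Sigma^2 K$.
\end{proof}

\subsection{Restriction to the projective line}

\begin{lemma}\label{lem:cp1}
For $k = 1, 3$, there is a cofiber sequence
\[
  M_{k+2} \to M_k \xrightarrow{\rho} \Sigma^{-2k}\TMF \otimes C\eta
\]
with the following properties.
\begin{enumerate}
  \item Let $D = E[2] - ke$. On the homotopy sheaf $\pi_0$, the map $\rho$ is
  \[
    p_*\O_E(D) \to p_*\bigl(\O_E(D)/\O_E(D - 2e)\bigr),
  \]
  and the bottom cell of $C\eta$ is the subsheaf $p_*\bigl(\O_E(D - e)/\O_E(D - 2e)\bigr)$.
  \item For $k = 1$, the class $\rho(\psi(1))$ is the image of a class $g \in \pi_0\Sigma^{-2}C\eta$ of degree $\pm 2$ on the top cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V = \lambda^2 - k\lambda$ and $Z = S(2\lambda)_+ \otimes S^{-V}$. The cofiber sequence $S(2\lambda)_+ \to S^0 \to S^{2\lambda}$ gives a cofiber sequence
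\[
  \O(V - 2\lambda) \to \O(V) \to \Ell(Z).
\]
For any finite $\T$-spectrum $Y$, pulling back the unit defines a natural map
\[
  \TMF \otimes \map_\T(Y, S^0) \to \Gamma(\E; \Ell(Y)).
\]
This is an equivalence for $Y = \T_+$, and hence for $Y = Z$, which consists of two free cells. Now $\map_\T(Z, S^0)$ is the dual of the Thom spectrum of $-V$ over $S(2\lambda)/\T = \CP^1$. This Thom spectrum has cells in dimensions $2k - 2$ and $2k$, and they are attached by $\eta$ because $c_1(V)$ is odd. So its dual is $\Sigma^{-2k}C\eta$, which gives the cofiber sequence.

Projection to the top cell of the dual is restriction to an orbit $S(\lambda) \subseteq S(2\lambda)$. On sheaves, this is the map $\O(V)/\O(V - 2\lambda) \to \O(V)/\O(V - \lambda)$, which proves (1).

For $k = 1$, the class $\psi(1)$ is the pullback of the unit along the stable map $S^{\lambda - \lambda^2} \to S^0$ induced by $q$. Let $g$ be the restriction of this stable map to $Z$. Its degree on an orbit is the underlying degree of $q$, which proves (2).
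\end{proof}

\section{The bottom cell}\label{sec:bottom}

Homotopy sheaves cannot tell $\TMF$ from $\Sigma^{24}\TMF$, so algebraic geometry alone will not identify $M_3$. The map $\rho$ supplies the missing information.

\begin{proposition}\label{prop:bottom}
There is an equivalence $M_3 \simeq \Sigma^{-6}\TMF$.
\end{proposition}

\begin{proof}
The divisor $D = E[2] - 3e$ has degree one, so $M_3$ is invertible by (T1). By (T2), we have $M_3 \simeq \Sigma^{n-6}\TMF$ for some $n$, and $n$ is even since the homotopy sheaves of $M_3$ are. Then $\rho$ becomes a map
\[
  u\colon \Sigma^n\TMF \to \TMF \otimes C\eta.
\]

Locally on $\M$, the Weierstrass function $2y + a_1x + a_3$ has divisor $E[2] - 4e$, so $\O_E(D) \cong \O_E(e)$. The sheaf $p_*\O_E(e)$ is generated by $1$, and so it maps isomorphically onto the subsheaf
\[
  p_*\bigl(\O_E/\O_E(-e)\bigr) \subseteq p_*\bigl(\O_E(e)/\O_E(-e)\bigr).
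\]
By Lemma~\ref{lem:cp1}(1), this says that on homotopy sheaves, $u$ is an isomorphism onto the bottom cell. Such an isomorphism is multiplication by a nowhere vanishing integral modular form of weight $n/2$. Hence $n = 24a$ for some $a$, and the form is $\pm\Delta^a$.

Since $2\eta = 0$, there is a map $C\eta \to S^0$ of degree $2$ on the bottom cell. Composing it with $u$ gives a class in $\pi_{24a}\TMF$ with modular form $\pm 2\Delta^a$. By (T3), we have $12 \mid a$, so $288 \mid n$.

The projection of $u$ to the top cell lies in $\pi_{n-2}\TMF$, which now vanishes by (T4). So $u$ lifts to a map $\Sigma^n\TMF \to \TMF$. The lift is multiplication by $\pm\Delta^a$ on homotopy sheaves, and is therefore an equivalence.
\end{proof}

\begin{remark}
The last paragraph also shows that the generator of $M_3$ restricts to zero on $e$. It therefore lifts to a nowhere vanishing section of $\O(\lambda^2 - 4\lambda)$, and we obtain $\O(\lambda^2) \simeq \Sigma^{-6}\O(4\lambda)$. This is the kind of equivalence that the sigma orientation provides in \cite{LTY25}. Here it is a by-product, and we will not need it.
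\end{remark}

\section{Identification of the remaining summand}\label{sec:ident}

Let $Q = DL/S^{-8} = S^{-4} \cup_\eta e^{-2} \cup_2 e^{-1}$. Write $i\colon S^{-4} \to Q$ for the bottom cell and $j\colon Q \to S^{-1}$ for the projection to the top cell. Then $DL$ is the fiber of a map $\delta_0\colon Q \to S^{-7}$ with $\delta_0 i = \nu$.

\begin{lemma}\label{lem:cells}
There are integers $m$ and $\epsilon$ such that $K \simeq \TMF \otimes X$, where $X$ is the fiber of
\[
  Q \xrightarrow{\phi} Q \xrightarrow{\delta_0} S^{-7}, \qquad \phi = m + \epsilon\, i \nu j.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cp1} and Proposition~\ref{prop:bottom}, there is a cofiber sequence
\[
  \Sigma^{-6}\TMF \to M_1 \xrightarrow{\rho} \Sigma^{-2}\TMF \otimes C\eta,
\]
and $\rho(\psi(1))$ is the image of $g$. As $\pi_2 S^0$ is generated by $\eta^2$, a class in $\pi_2 C\eta$ is determined by its degree on the top cell. So the cofiber of $g$ is $\Sigma^2 Q$. Dividing by $\psi(1)$ and using Lemma~\ref{lem:cofiber}, we get a cofiber sequence
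\[
  \Sigma^{-8}\TMF \to K \to \TMF \otimes Q.
\]

Its connecting map is a class $\delta \in [Q, \Sigma^{-7}\TMF]$, which we determine one cell at a time using (T4). First, $\delta i \in \pi_3\TMF$ equals $m\nu$ for some $m$. So $\delta - m\delta_0$ factors through $Q/S^{-4}$. Since $\pi_5\TMF = 0$, it factors further through $j$, by an element $\epsilon\nu^2 \in \pi_6\TMF$. Hence $\delta = m\delta_0 + \epsilon\nu^2 j = \delta_0\phi$.
\end{proof}

Chua observes in \cite[Section 1]{Chu22} that the top and bottom cells of $DL$ cancel in $v_2$-periodic homology. Conversely, the need for such a cancellation determines $m$ modulo $2$. Let $K(2)$ be the Morava $K$-theory of height $2$ at the prime $2$.

\begin{lemma}\label{lem:odd}
The integer $m$ is odd.
\end{lemma}

\begin{proof}
We first show that $K(2)_*X$ is concentrated in even degrees. Choose an \'etale chart $\Spec A \to \M$ that contains a supersingular point of characteristic $2$, and over which $p_*\O_{\E[2]}$ is free. By (T1), we have $A \otimes_{\TMF} R \simeq A^{\oplus 4}$. The ring $A$ is even and Landweber exact, and has a point of height $2$, so $K(2)_*A$ is even and non-zero. By Lemmas~\ref{lem:split} and~\ref{lem:cells},
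\[
  K(2)_*(A \otimes X) \cong K(2)_*A \otimes_{K(2)_*} K(2)_*X
\]
is a summand of $(K(2)_*A)^{\oplus 4}$. So $K(2)_*X$ is even.

Suppose that $m$ is even. Both $2$ and $\nu$ act as zero on $K(2)_*$, so the map $\delta_0\phi = m\delta_0 + \epsilon\nu^2 j$ is zero in $K(2)$-homology. Then $K(2)_*X \to K(2)_*Q$ is surjective. But $|v_2| = 6$, and the dimensions of the cells of $Q$ differ by at most $3$, so there is no room for differentials between them. The $(-1)$-cell therefore gives a non-zero class of odd degree in $K(2)_*Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\phi$ is multiplication by $m$ on homology, so it is a $2$-adic equivalence by Lemma~\ref{lem:odd}. Hence so is the induced map of fibers $X \to DL$. After $2$-completion, Lemmas~\ref{lem:split} and~\ref{lem:cells} now give
\[
  R \simeq \TMF \oplus \TMF \oplus K \simeq \TMF \oplus \TMF \oplus \TMF \otimes DL. \qedhere
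\]
\end{proof}

\section{Further questions}
\begin{itemize}
  \item Can Proposition~\ref{prop:bottom} be proved from torus-equivariant elliptic cohomology alone, without knowing the Picard group of $\TMF$?
  \item The divisor $E[n] - (n^2 - 1)e$ has degree one for every $n$. For which $n$ does a flatness argument like Lemma~\ref{lem:odd} determine how the corresponding cell is attached in $\TMF^{\B C_n}$?
\end{itemize}

\end{document}
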